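\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[Optimality of conditions for the CLT]{A short proof of the optimality of some conditions for the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voln\'y proved that the central limit theorem for an additive functional of an ergodic Markov chain can fail when the function lies in $(I-Q)^{1/2}L^2$, when the Maxwell--Woodroofe series is weakened by a factor $c_n\to0$, and when $\|\sum_{k<n}Q^kg\|_2=o(\sqrt n/\log n)$. We give a short proof of all three results by means of one function of degree two in a sequence of independent normal variables. The function has moments of all orders, and its partial sums satisfy $\sigma_n^2/n\to1$.
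\end{abstract}

\maketitle

\section{Introduction}

Consider a stationary ergodic Markov chain $(\xi_i)$ with transition operator $Q$ and marginal law $\nu$, and a function $g\in L^2(\nu)$ of mean zero. By a theorem of Gordin and Lif\v sic \cite{GL1}, the sums $g(\xi_0)+\dots+g(\xi_{n-1})$ satisfy the central limit theorem (CLT) as soon as $g\in(I-Q)L^2$. For a normal operator $Q$ it is enough that
\begin{equation}\label{frac}
 g=(I-Q)^{1/2}h\quad\text{for some }h\in L^2(\nu),
\end{equation}
where the square root is given by the power series of $\sqrt{1-z}$; see \cite{GL2}, \cite{KV}, \cite{DL1}. For general $Q$, Maxwell and Woodroofe \cite{MW} obtained the CLT from
\begin{equation}\label{mw}
 \sum_{n=1}^\infty n^{-3/2}\Big\|\sum_{k=0}^{n-1}Q^kg\Big\|_2<\infty .
\end{equation}
This covers the condition $\|\sum_{k<n}Q^kg\|_2=o(\sqrt n/\log^qn)$, $q>1$, of Wu and Woodroofe \cite{WW}. Voln\'y \cite{Vo} showed that normality cannot be dropped from the result on \eqref{frac}, and that the last two conditions have no room for improvement. Our purpose is to prove his theorems in a simpler way.

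We work on a single Bernoulli shift. Let $\Omega=\mathbb R^{\mathbb Z}$ carry the measure $\mu$ under which the coordinates $\eps_k$ are independent and standard normal. Let $T$ be the shift, $\eps_k\circ T=\eps_{k+1}$, and put
\[
 \F_k=\sigma(\eps_i:i\le k),\qquad Uf=f\circ T,\qquad
 S_n(f)=\sum_{j=0}^{n-1}U^jf,\qquad \sigma_n=\|S_n(f)\|_2 .
\]
The pasts $\xi_k=(\dots,\eps_{k-1},\eps_k)$ form a stationary ergodic Markov chain. Writing $f=g(\xi_0)$ identifies $L^2(\nu)$ with $L^2(\F_0)$, and then
\[
 Q^kf=E(U^kf\,|\,\F_0),\qquad \sum_{k=0}^{n-1}Q^kf=E(S_n(f)\,|\,\F_0).
\]
Fix an arbitrary sequence of positive numbers $c_n\to0$. The conditions to be shown insufficient are \eqref{frac} and the following three:
\begin{gather}
 \sum_{n=1}^\infty\frac{E(S_n(f)\,|\,\F_0)}{n^{3/2}}\quad\text{converges in }L^2,\label{series}\\
 \sum_{n=1}^\infty c_n\frac{\|E(S_n(f)\,|\,\F_0)\|_2}{n^{3/2}}<\infty,\label{weight}\\
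 \|E(S_n(f)\,|\,\F_0)\|_2=o\Big(\frac{\sqrt n}{\log n}\Big).\label{rate}
\end{gather}

\begin{theorem}\label{main}
There is a centred $f\in L^2(\F_0)$ which satisfies \eqref{frac}, \eqref{series}, \eqref{weight} and \eqref{rate}, and for which $S_n(f)/\sigma_n$ converges in distribution to $Z$ along one subsequence and to $ZZ'$ along another. Here $Z,Z'$ are independent standard normal variables. In addition, $\sigma_n^2/n\to1$ and $f\in L^p$ for every $p<\infty$.
\end{theorem}

The two limits differ, since their fourth moments are $3$ and $9$. Thus Theorem~\ref{main} contains Theorems 1, 2 and 3 of \cite{Vo}. The examples given there have faster growing variances and a different second limit. These features come from the same lemmas.

\begin{theorem}\label{poisson}
There is a centred $f\in L^2(\F_0)$ which satisfies \eqref{frac}, \eqref{series}, \eqref{weight} and \eqref{rate}, for which $\sigma_n^2/n\to\infty$, and for which $S_n(f)/\sigma_n$ converges in distribution to $Z$ along one subsequence and to the difference of two independent Poisson variables of mean $1/2$ along another.
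\end{theorem}

\begin{remark}
Conditional expectations contract $L^2$. Hence \eqref{series}, \eqref{weight} and \eqref{rate} also hold for the natural filtration of the process $(U^jf)$.
\end{remark}

\begin{remark}
We keep the underlying plan of \cite{Vo}. As in \cite{WW}, $S_n(f)$ is compared with a martingale whose increments depend on $n$, and two kinds of increments are made to alternate. In \cite{Vo} the function is a series of dyadic moving averages, and $E(S_n(f)|\F_0)$ and $S_n(f)-E(S_n(f)|\F_0)$ are expanded and estimated separately. Here we prescribe the approximating increment, as a point moving slowly along a curve, and define $f$ from it. One inequality, \eqref{approx} below, then yields \eqref{weight}, \eqref{rate}, the variance and the martingale approximation. The limit laws in Theorem~\ref{main} are read off directly, without any central limit theorem.
\end{remark}

\begin{remark}
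The device of turning the increment round a circle, so that the variance stays linear, is taken from Zhao and Woodroofe \cite[Example 6]{ZW}; in that example the CLT holds. Their Theorem 3 shows that, when the coefficients of the approximating increments are not precompact, suitable sparse innovations destroy the conditional CLT. Our second limit instead imitates the normal mixtures familiar from non-ergodic martingales. Before \cite{Vo}, Peligrad and Utev \cite{PU} had shown that \eqref{weight} does not imply tightness of $S_n(f)/\sqrt n$. Klicnarov\'a and Voln\'y \cite{KlV} gave a counterexample with linear variance for the exponent $q=1/2$.
\end{remark}

\begin{remark}
Remark 8 of \cite{Vo} asks whether the CLT is restored by assuming that $\sigma_n^2/n$ converges, or that $f\in L^{2+\delta}$. By Theorem~\ref{main} it is not, even under both assumptions. Closely related counterexamples, showing the sharpness of McLeish's conditions, were later given by Dedecker \cite{De}. We have seen only the abstract of that note, so we claim no priority for these two additions.
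\end{remark}

\section{Proofs}

We write $\|\cdot\|$ for the $L^2$ norm and put
\[
 H=\{d\in L^2(\F_1):E(d\,|\,\F_0)=0\}.
\]
The spaces $U^jH$, $j\in\mathbb Z$, are mutually orthogonal. They lie in $L^2(\F_0)$ for $j<0$ and are orthogonal to it for $j\ge0$. In particular,
\begin{equation}\label{mart}
 \|S_n(d)\|=\sqrt n\,\|d\|,\qquad E(S_n(d)\,|\,\F_0)=0\qquad(d\in H).
\end{equation}

Replacing $c_n$ by $\sup_{k\ge n}c_k$, we may assume that $(c_n)$ is nonincreasing. Since $\sum 1/(n\log(n+1))$ diverges, we can choose integers $0=N_0<N_1<\cdots$ such that $c_{N_l}\le2^{-l}$ for $l\geq1$ and such that the numbers
\[
 A_l=\sum_{N_{l-1}<n\le N_l}\frac1{n\log(n+1)}
\]
increase to infinity. Set
\[
 \alpha_n=\frac1{A_l\,n\log(n+1)}\quad(N_{l-1}<n\le N_l),\qquad t_n=\alpha_1+\dots+\alpha_n .
\]
The sum of $\alpha_n$ over each block is $1$, so $t_{N_l}=l$. It is also immediate that
\begin{equation}\label{alpha}
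 n\alpha_n\text{ decreases},\qquad n\alpha_n=o\Big(\frac1{\log n}\Big),\qquad
 \sum_n n\alpha_n^2<\infty,\qquad\sum_n c_n\alpha_n<\infty .
\end{equation}

Now take any Lipschitz curve $\gamma:[0,\infty)\to H$. Define $D_0=0$ and
\begin{equation}\label{deff}
 D_n=\gamma(t_n),\qquad d_n=D_n-D_{n-1}\quad(n\ge1),\qquad f=\sum_{i=1}^\infty U^{-i}d_i .
\end{equation}
There is a constant $K$ with $\|d_i\|\le K\alpha_i$ for all $i$. So the orthogonal series converges, and $f$ is a centred element of $L^2(\F_0)$. The first two lemmas hold for every such curve. In proving them we may assume $K=1$, by homogeneity.

\bigskip
\centerline{\it 1. Martingale approximation and estimates of $E(S_n(f)\,|\,\F_0)$.}
\medskip

\begin{lemma}\label{L1}
The function $f$ satisfies \eqref{weight} and \eqref{rate}, and $\|S_n(f)-S_n(D_n)\|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{approx}
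 \|S_n(f)-S_n(D_n)\|\le 3R_n,\qquad\text{where }R_n=\sum_{i=1}^n\sqrt i\,\alpha_i .
\end{equation}
Write
\[
 f-D_n=\sum_{i\le n}(U^{-i}d_i-d_i)+\sum_{i>n}U^{-i}d_i .
\]
For $i\le n$, cancellation leaves $2i$ orthogonal terms in $S_n(U^{-i}d_i-d_i)$, so its norm is at most $\sqrt{2i}\,\alpha_i$. For the remaining part we use $\|S_n(\cdot)\|\le n\|\cdot\|$ and, twice, the monotonicity of $i\alpha_i$:
\[
 \Big\|S_n\Big(\sum_{i>n}U^{-i}d_i\Big)\Big\|
 \le n\Big(\sum_{i>n}\frac{(n\alpha_n)^2}{i^2}\Big)^{1/2}
 \le n^{3/2}\alpha_n\le\sum_{i\le n}\frac{i\alpha_i}{\sqrt i}=R_n .
\]
This proves \eqref{approx}. By \eqref{mart} it follows that $\|E(S_n(f)|\F_0)\|\le3R_n$ as well.

It remains to bound $R_n$. The indices $i\le\sqrt n$ contribute $O(n^{1/4})$. For $i>\sqrt n$ we have $i\alpha_i=o(1/\log n)$ uniformly. Hence $R_n=o(\sqrt n/\log n)$, which gives \eqref{rate} and the last assertion. Finally, $\sum_{n\ge i}n^{-3/2}\le3/\sqrt i$, so
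\[
 \sum_n c_n\frac{R_n}{n^{3/2}}\le\sum_i c_i\sqrt i\,\alpha_i\sum_{n\ge i}n^{-3/2}\le3\sum_ic_i\alpha_i<\infty,
\]
and this gives \eqref{weight}.
\end{proof}

\begin{lemma}\label{L2}
The function $f$ satisfies \eqref{frac} and \eqref{series}.
\end{lemma}

\begin{proof}
By \eqref{deff}, $Q^kf=\sum_{j\ge1}U^{-j}d_{j+k}$. For every summable sequence $(\lambda_k)$, orthogonality therefore gives
\begin{equation}\label{orth}
 \Big\|\sum_{k\ge0}\lambda_kQ^kf\Big\|^2\le\sum_{j\ge1}\Big(\sum_{k\ge0}|\lambda_k|\,\alpha_{j+k}\Big)^2 .
\end{equation}
The right-hand side is finite even for $\lambda_k=(k+1)^{-1/2}$. Indeed, $\sum_j j\alpha_j^2<\infty$, and the monotonicity in \eqref{alpha} gives
\[
 \sum_{k\ge1}\frac{\alpha_{j+k-1}}{\sqrt k}
 \le\alpha_j\sum_{k\le j}k^{-1/2}+j\alpha_j\sum_{k>j}k^{-3/2}\le4\sqrt j\,\alpha_j .
\]
Suppose that summable sequences $\lambda^{(N)}$ converge termwise as $N\to\infty$ and satisfy $|\lambda_k^{(N)}|\le3(k+1)^{-1/2}$. Applying \eqref{orth} to $\lambda^{(N)}-\lambda^{(M)}$ and using dominated convergence, we see that $\sum_k\lambda_k^{(N)}Q^kf$ is Cauchy in $L^2$.

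The choice $\lambda_k^{(N)}=\sum_{k<n\le N}n^{-3/2}$ gives the partial sums of the series in \eqref{series}, which thus converges.

For \eqref{frac} we invert the square root by its power series, as in \cite{DL2}. We have $(1-z)^{-1/2}=\sum_kb_kz^k$ with $b_k=4^{-k}\binom{2k}{k}\le(k+1)^{-1/2}$. Take $\lambda^{(N)}_k=b_kr_N^k$ with $r_N=1-1/N$. Then $h_N=\sum_kb_kr_N^kQ^kf$ tends to some $h\in L^2(\F_0)$, and multiplication of absolutely convergent series gives $(I-r_NQ)^{1/2}h_N=f$. The coefficients of $\sqrt{1-z}$ are absolutely summable, so $(I-r_NQ)^{1/2}\to(I-Q)^{1/2}$ in operator norm. Hence $(I-Q)^{1/2}h=f$.
\end{proof}

\bigskip
\centerline{\it 2. Choice of the curve and limit laws.}
\medskip

By Lemma~\ref{L1}, \eqref{mart} and $t_{N_l}=l$,
\begin{equation}\label{transfer}
 \frac{\sigma_n}{\sqrt n}=\|\gamma(t_n)\|+o(1),\qquad
 \frac{\|S_{N_l}(f)-S_{N_l}(\gamma(l))\|}{\sqrt{N_l}}\to0 .
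\end{equation}
The times $N_l$ were fixed before the curve. We are therefore free to make $\gamma(l)$ a martingale difference whose sums are far from normal at time $N_l$. Put
\[
 Y_n=\frac1n\sum_{i=0}^{n^2-1}\eps_{-i},\qquad v_n=\eps_1Y_n .
\]
For each $n$, the vectors $\eps_1$ and $v_n$ are orthonormal in $H$.

\begin{lemma}\label{L3}
The variable $S_n(\eps_1)/\sqrt n$ is standard normal, and $S_n(v_n)/\sqrt n$ converges in distribution to $ZZ'$.
\end{lemma}

\begin{proof}
The variables $Y_n$ and $S_n(\eps_1)/\sqrt n=(\eps_1+\dots+\eps_n)/\sqrt n$ are independent and standard normal. For $0\le j<n$, the difference $U^jY_n-Y_n$ is $\F_j$-measurable and has variance $2j/n^2$. Hence
\[
 \|S_n(v_n)-Y_nS_n(\eps_1)\|^2=\Big\|\sum_{j=0}^{n-1}\eps_{j+1}(U^jY_n-Y_n)\Big\|^2
 =\sum_{j=0}^{n-1}\frac{2j}{n^2}\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=0,1,\dots$ let
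\[
 \gamma(t)=\eps_1\cos\frac{\pi t}2+v_{N_{4k+1}}\sin\frac{\pi t}2,\qquad 4k\le t\le4k+4 .
\]
The curve runs at speed $\pi/2$ through a succession of unit circles, each starting and ending at $\eps_1$. By Lemmas~\ref{L1} and~\ref{L2}, $f$ satisfies the four conditions, and by \eqref{transfer}, $\sigma_n^2/n\to1$. We have $\gamma(4k)=\eps_1$ and $\gamma(4k+1)=v_{N_{4k+1}}$. So \eqref{transfer} and Lemma~\ref{L3} give the limit $Z$ along $(N_{4k})$ and the limit $ZZ'$ along $(N_{4k+1})$.

On polynomials of degree at most two in independent normal variables, the $L^p$ and $L^2$ norms are equivalent for $2\le p<\infty$, with constants depending only on $p$ \cite[Theorem 5.10]{Ja}. The partial sums of the series defining $f$ are such polynomials, so the series converges in every $L^p$, $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
Choose $s_n\ge0$ with $\mu(|\eps_1|>s_n)=1/n$, and let
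\[
 w_n=\sqrt n\,\operatorname{sign}(\eps_1)\,1_{\{|\eps_1|>s_n\}} .
\]
This is a unit vector of $H$, and $E(\eps_1w_n)\ge0$. The characteristic function of $S_n(w_n)/\sqrt n$ is $(1+(\cos\theta-1)/n)^n$. It tends to $\exp(\cos\theta-1)$, which is the characteristic function of the required difference of Poisson variables.

Put $u_l=\eps_1$ for even $l$ and $u_l=w_{N_{l^2}}$ for odd $l$. Let $\gamma(l^2)=l\,u_l$ for $l\ge0$, and let $\gamma$ be affine on each interval $[l^2,(l+1)^2]$. The curve is $1$-Lipschitz, so Lemmas~\ref{L1} and~\ref{L2} apply. On that interval $\|\gamma\|\ge l/\sqrt2$, because $E(u_lu_{l+1})\ge0$. Hence $\sigma_n^2/n\to\infty$ by \eqref{transfer}. For $n=N_{l^2}$, \eqref{transfer} also shows that $S_n(f)/\sigma_n-S_n(u_l)/\sqrt n\to0$ in $L^2$. Even and odd $l$ give the two limits.
\end{proof}

\begin{thebibliography}{Wu-Wo}

\bibitem[De]{De} Dedecker, J., \emph{On the optimality of McLeish's conditions for the central limit theorem}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 557--561.

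\bibitem[D-L 1]{DL1} Derriennic, Y. and Lin, M., \emph{Sur le th\'eor\`eme limite central de Kipnis et Varadhan pour les cha\^{\i}nes r\'eversibles ou normales}, C. R. Acad. Sci. Paris \textbf{323} (1996), 1053--1057.

\bibitem[D-L 2]{DL2} Derriennic, Y. and Lin, M., \emph{Fractional Poisson equations and ergodic theorems for fractional coboundaries}, Israel J. Math. \textbf{123} (2001), 93--130.

\bibitem[G-L 1]{GL1} Gordin, M.I. and Lif\v sic, B.A., \emph{The central limit theorem for stationary Markov processes}, Soviet Math. Dokl. \textbf{19} (1978), 392--394.

\bibitem[G-L 2]{GL2} Gordin, M.I. and Lif\v sic, B.A., \emph{A remark about a Markov process with normal transition operator}, Third Vilnius Conference on Probability and Statistics, vol.~1 (1981), 147--148.

\bibitem[J]{Ja} Janson, S., \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem[K-V]{KV} Kipnis, C. and Varadhan, S.R.S., \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

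\bibitem[Kl-Vo]{KlV} Klicnarov\'a, J. and Voln\'y, D., \emph{On the exactness of the Wu--Woodroofe approximation}, Stochastic Process. Appl. \textbf{119} (2009), 2158--2165.

\bibitem[M-Wo]{MW} Maxwell, M. and Woodroofe, M., \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. \textbf{28} (2000), 713--724.

\bibitem[P-U]{PU} Peligrad, M. and Utev, S., \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. \textbf{33} (2005), 798--815.

\bibitem[Vo]{Vo} Voln\'y, D., \emph{Martingale approximation and optimality of some conditions for the central limit theorem}, arXiv:0912.2864 (2009).

\bibitem[Wu-Wo]{WW} Wu, W.B. and Woodroofe, M., \emph{Martingale approximations for sums of stationary processes}, Ann. Probab. \textbf{32} (2004), 1674--1690.

\bibitem[Z-Wo]{ZW} Zhao, O. and Woodroofe, M., \emph{On martingale approximations}, Ann. Appl. Probab. \textbf{18} (2008), 1831--1847; arXiv:0708.4183.

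\end{thebibliography}

\end{document}
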